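\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Definition}[Lemma]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bfseries\large THE INSTABILITY OF POWER LAWS:\\ FITNESS AND AGING IN PREFERENTIAL ATTACHMENT GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the standard model of a citation network, the number of papers grows exponentially and each new paper makes $m$ references. A paper with $k$ citations is chosen with probability proportional to the product of $k+b$, its fitness, and an integrable function of its age. Continuous-time branching processes predict a limiting degree distribution for this network, with a power-law tail when the fitness is exponential.

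We show that the prediction holds when $m/b$ is small, but is false in general. Outside the condensation phase, its validity is governed by the zeros of an explicit Laplace transform. If there is a zero in the open right half-plane, then almost surely the degree distribution has \emph{no limit}. If there is none in the closed right half-plane, then the predicted limit is attained with positive probability. For bounded fitness with exponential, power-law or lognormal aging, the first alternative holds whenever $m/b$ is large. It also occurs in the power-law regime, with exponential fitness and exponential or lognormal aging.
\end{abstract}

\section{Introduction}

Preferential attachment models (PAMs) explain heavy-tailed degrees by growth: vertices arrive one at a time and prefer to connect to vertices that already have many edges \cite{BA}. For citation networks this is not enough, since it makes the oldest papers the most cited ones. Two corrections are standard. \emph{Fitness} gives each vertex an intrinsic attractiveness \cite{BB,BCDR,DO}, and \emph{aging} lets attractiveness fade with time \cite{DM}. Medo, Cimini and Gualdi \cite{MCG} combined the two, and their combination underlies the model of scientific impact of Wang, Song and Barab\'asi \cite{WSB}.

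The rigorous theory of this combination is due to Garavaglia, van der Hofstad and Woeginger \cite{GHW}, and it concerns trees. They describe the network by a continuous-time branching process (CTBP), to which Nerman's theorem \cite{N} applies, as in \cite{RTV}. They find that integrable aging with bounded fitness gives exponential tails, that exponential fitness gives a power law, and that heavier-tailed fitness or super-linear weights cause explosion. Their main open problem is to show that this picture carries over to graphs. For aging without fitness, this was done in \cite{GH} for graphs obtained by collapsing a CTBP; see \cite{BDO} for local limits of collapsed processes. As explained in \cite{GH}, collapsing does not accommodate fitness.

\subsection{Citation networks with prescribed growth}
In a CTBP, collapsed or not, the citations create the papers. In the network model of \cite{WSB}, the number of papers is prescribed, every paper has a fixed number of references, and older papers compete for these. The attachment probabilities then contain a random normalization. The physics literature assumes that this normalization, suitably scaled, converges, and computes its limit by self-consistency \cite{MCG,SMS,WSB}. The outcome agrees with the CTBP formula.

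For trees without aging, the normalization can be removed by changing time. With aging this is impossible, because age is measured on the original clock. To our knowledge, the convergence assumption has been neither proved nor disproved for the model with fitness and aging. We study the open problem of \cite{GHW}, which does not specify a graph model, for this standard one.

\subsection{Our main contribution}

\paragraph{The only possible limit.} If the degree distribution converges, then its limit is given by the CTBP formula. It does converge, almost surely, when $m/b$ is small. Heavy-tailed fitness and super-linear weights lead to a network in which almost no paper is cited.

\paragraph{A stability criterion.} Our main result, Theorem \ref{th-main}, shows that the existence of a limit is decided by the zeros of one analytic function, leaving out only the boundary case of zeros on the imaginary axis. It applies to every fitness distribution and aging function for which the self-consistency equation has a subcritical solution, including those for which the degrees have infinite variance.

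\paragraph{Failure of the tree picture.} Instability occurs for all three aging functions considered in \cite{GHW}, and it occurs in the power-law regime (Theorem \ref{th-examples}). The mechanism is a delayed negative feedback. A cohort of papers that meets little competition while young becomes heavily cited later, and it then starves the cohort that is young at that time. The cause is the prescribed growth and not the presence of cycles: $m=1$ with small $b$ is covered too.

\section{Our model and main results}

\subsection{Our citation model}
Throughout, the \emph{aging function} $g\colon[0,\infty)\to[0,\infty)$ is continuously differentiable, is positive on $(0,\infty)$, and satisfies
\begin{equation}\label{g}
\sum_{j\ge0}\max_{[j,j+1]}\big(g+|g'|\big)<\infty .
\end{equation}
We write $G(u)=\int_0^ug(r)dr$, $G_\infty=G(\infty)$ and $\hat g=\int_0^\infty\e^{-u}g(u)du$. The \emph{fitnesses} $(Y_v)_{v\geq1}$ are i.i.d.\ copies of a positive random variable $Y$, and $f$ is a positive non-decreasing function on $\{0,1,\dots\}$.

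\begin{Definition}[Citation network]
Fix an integer $m\geq1$. Paper $n$ is published at time $\log n$. Paper $1$ has no references. Each paper $n\ge2$ makes $m$ references, one after the other. Each of these goes to $v<n$ with probability proportional to
$$Y_v\,f(D_v)\,g\big(\log(n/v)\big),$$
where $D_v$ is the current number of citations of $v$. Multiple edges are allowed.
\end{Definition}

The growth rate of the network is thus our unit of time. Growth at rate $\alpha$ corresponds to replacing $g(u)$ by $g(u/\alpha)$. We let $D_v(n)$ be the number of citations of $v$ after paper $n$ is complete, and study the degree distribution
$$P_k(n)=\frac1n\#\{v\le n: D_v(n)=k\}.$$

Let $(V_x)_{x\ge0}$ be the birth process that starts at $0$ and jumps from $k$ to $k+1$ at rate $f(k)$. Let $U$ be exponential with mean one, and let $V,Y,U$ be independent. For $x,\lambda\geq0$, put
$$\varphi(x)=\E[V_{xY}],\qquad p_k(\lambda)=\pr\big(V_{\lambda YG(U)}=k\big),\qquad \mu(\lambda)=\sum_kkp_k(\lambda)=\E\big[\varphi(\lambda G(U))\big].$$

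\subsection{Results on limiting distributions}
We start with the cases in which the CTBP explodes.

\begin{Theorem}[Complete condensation]\label{th-collapse}
If $\varphi(x)=\infty$ for every $x>0$, then $P_0(n)\to1$ almost surely.
\end{Theorem}

This covers all weights with $\sum_k1/f(k)<\infty$, as well as affine weights when $Y$ has no exponential moment. \emph{In all our other results we assume that}
$$f(k)=k+b\ \text{ with } b>0,\qquad\text{and}\qquad x_c:=\sup\{x:\E[\e^{xY}]<\infty\}\in(0,\infty].$$
Then $\varphi(x)=b(\E[\e^{xY}]-1)$. Put $\lambda_c=x_c/G_\infty$ and $m_c=\lim_{\lambda\uparrow\lambda_c}\mu(\lambda)$. If $m<m_c$, then we let $\lambda^*\in(0,\lambda_c)$ be the unique solution of the self-consistency equation
$$\mu(\lambda^*)=m.$$
It depends on $m$ and $b$ only through $m/b$. In the \emph{condensation phase} $m\ge m_c$, we put $\lambda^*=\lambda_c$. This phase is empty when $Y$ is bounded.

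For $m=1<m_c$, the equation says that the CTBP of \cite{GHW} with aging function $\lambda^*g$ has Malthusian parameter one, and $p(\lambda^*)$ is its limiting degree distribution. For exponential fitness with mean one, this is a power law with exponent $1+1/(\lambda^*G_\infty)$, see \cite[Section 5.3]{GHW}.

\begin{Theorem}[The only possible limit]\label{th-limit}
Almost surely, if $P_k(n)$ converges for every $k$, then its limit is $p_k(\lambda^*)$. In that case, for all $0\le u_1<u_2$, the degree distribution of the papers with age in $[u_1,u_2)$ converges to the law of $V_{\lambda^*YG(U)}$ given $U\in[u_1,u_2)$.
\end{Theorem}

The second statement identifies the dynamical power laws of \cite{GHW} in the graph. For the next result, let
$$\Psi(\lambda)=\int_0^\infty\e^{-u}g(u)\varphi'(\lambda G(u))du,\qquad \bar\lambda=\frac m{\Psi(0)}=\frac{m}{b\,\E[Y]\,\hat g}.$$

\begin{Theorem}[Convergence for small $m/b$]\label{th-small}
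If $\bar\lambda<\lambda_c$ and $\bar\lambda\Psi'(\bar\lambda)\le\Psi(\bar\lambda)$, then almost surely $P_k(n)\to p_k(\lambda^*)$ for every $k$.
\end{Theorem}

The hypothesis holds for all sufficiently small $m/b$. When $Y\le1$, for example, $\Psi'\le G_\infty\Psi$, so it suffices that $m/b\le\E[Y]\hat g/G_\infty$.

\subsection{Results on stability}
For $m<m_c$, we define the \emph{characteristic function}
\begin{equation}\label{chi}
\chi(z)=\int_0^\infty\e^{-u}\varphi'\big(\lambda^*G(u)\big)\int_0^u\e^{-zs}g(u-s)\,ds\,du,\qquad \Re z>-1 .
\end{equation}

\begin{Theorem}[Stability criterion]\label{th-main}
Let $m<m_c$.
\begin{enumerate}
\item If $\chi$ has a zero with $\Re z>0$, then there is a non-random $\delta>0$ such that, almost surely,
$$\limsup_{n\to\infty}\sum_k|P_k(n)-p_k(\lambda^*)|\ge\delta.$$
In particular, almost surely the degree distribution has no limit.
\item If $\chi$ has no zero with $\Re z\ge0$, then with positive probability $P_k(n)\to p_k(\lambda^*)$ for every $k$.
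\end{enumerate}
\end{Theorem}

\begin{Definition}[Regular aging]
Let $h=-g'/g$. We call $g$ \emph{regular} when, for large $u$, $h(u)$ is non-increasing and $uh(u)$ is non-decreasing with limit $\kappa\in(1,\infty]$.
\end{Definition}

The exponential, power-law and lognormal aging functions of \cite{GHW},
$$\e^{-\beta u}\ \ (\beta>0),\qquad (1+u)^{-\kappa}\ \ (\kappa>1),\qquad \e^{-c_1(\log(1+u)-c_2)^2}\ \ (c_1>0),$$
satisfy \eqref{g} and are regular.

\begin{Theorem}[Instability for large $m/b$]\label{th-examples}
In each of the following cases, $m<m_c$ and $\chi$ has a zero with positive real part, so that almost surely the degree distribution has no limit.
\begin{enumerate}
\item $Y$ is bounded, $g$ is regular, and $m/b$ is sufficiently large.
\item $Y$ is exponential, $g(u)=\e^{-\beta u}$ with $\beta>1$, and $m/b$ is sufficiently large.
\item $Y$ is exponential and the aging function is $g(u/\alpha)$, where $g$ is lognormal, $m/b$ is sufficiently large, and the growth rate $\alpha$ is sufficiently small depending on $m/b$.
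\end{enumerate}
\end{Theorem}

Case 1 includes the model without fitness. In cases 2 and 3, the CTBP predicts a power law with exponent slightly above $2$.

\subsection{Conclusion and open problems}

\paragraph{What remains open.} For $m\ge m_c$ we identify the only possible limit, but we do not decide whether it is attained. With exponential fitness and lognormal aging, $m_c$ is finite for each fixed $\alpha$, so this phase does occur. In the stable case, we do not know whether convergence is always almost sure. In the unstable case, we prove that macroscopic departures from $p(\lambda^*)$ recur forever. We do not prove that they are periodic in $\log n$, nor do we exclude convergence in probability.

\paragraph{Methods.} The embedding that we use goes back to Athreya and Karlin \cite{AK}. Theorem \ref{th-small} is proved by bootstrapping bounds on the normalization, as in Dereich and Ortgiese \cite{DO}. The first part of Theorem \ref{th-main} is an analogue of Pemantle's theorem on unstable equilibria \cite{P}, but here the state is infinite-dimensional and the noise may have infinite variance. We avoid analyzing the noise by comparing two coupled networks whose inputs differ at order $\sqrt n$ vertices, in the spirit of Chatterjee's method for fluctuation lower bounds \cite{C}. The zeros of $\chi$ are located by the argument of Yang and Lee \cite{YL}.

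\paragraph{Structure of the paper.} Section \ref{sec-gen} constructs the network from independent birth processes. Section \ref{sec-ex} proves Theorems \ref{th-collapse}--\ref{th-small}, and Section \ref{sec-stab} proves Theorem \ref{th-main}. Appendix \ref{app-a} contains a uniform concentration estimate, and Appendix \ref{app-b} proves Theorem \ref{th-examples}.

\section{General theory: the network as a time change}\label{sec-gen}

\subsection{Embedding}
Let $X_v(x)=V^v_{xY_v}$, where the $V^v$ are independent copies of $V$. For affine $f$ we use the classical representation (see e.g.\ \cite{K})
\begin{equation}\label{kendall}
X_v(x)=\Pi_v\big(W_v(\e^{xY_v}-1)\big),
\end{equation}
where $\Pi_v$ is a unit Poisson process, $W_v$ is Gamma$(b,1)$, and all of these and the fitnesses are independent. Indeed, $s\mapsto\Pi_v(W_vs)$ jumps from $k$ at rate $(k+b)/(1+s)$. We call $\omega_v=(Y_v,W_v,\Pi_v)$ the \emph{input} of $v$.

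Give each vertex a pointer, initially at $0$, at which $X_v$ is evaluated. In stage $n\geq2$, the pointer of each $v<n$ moves at speed $g(\log(n/v))$. A jump of $X_v$ is a reference from $n$ to $v$, and the stage ends at the $m$th jump. By the memoryless property, this generates the citation network. The duration of stage $n$ is
\begin{equation}\label{delta}
\Delta_n=\sum_{i=1}^m\frac{E_{n,i}}{Z_{n,i}},
\end{equation}
where $Z_{n,i}$ is the total weight $\sum_{v<n}Y_vf(D_v)g(\log(n/v))$ before the $i$th reference. The $E_{n,i}$ are i.i.d.\ standard exponentials, independent of the fitnesses.

The \emph{clock} of the network is the measure $\Lambda=\sum_{n\ge2}\Delta_n\delta_{\log n}$. For any locally finite measure $\Lambda$ on $(0,\infty)$, and $0\le s\le t$, we put
$$A(s,t)=\int_{(s,t]}g(r-s)\Lambda(dr),\qquad A_v(t)=A(\log v,t),\qquad M(t)=\int_{(0,t]}\e^{-(t-r)}\Lambda(dr),$$
with $M=0$ on $(-\infty,0]$. For the clock, $D_v(n)=X_v(A_v(\log n))$ and $M(t)=\e^{-t}\sum_{n\le\e^t}n\Delta_n$. Counting edges gives the \emph{conservation law}
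\begin{equation}\label{cons}
\sum_{v\le\e^t}X_v(A_v(t))=m(\lfloor\e^t\rfloor-1),\qquad t\ge0.
\end{equation}
Since $\Lambda(dr)=dM(r)+M(r)dr$, integration by parts shows that $A=\A M$, where
$$\A y(s,t)=g(t-s)y(t)-g(0)y(s)+\int_s^t(g-g')(r-s)y(r)dr .$$
This operator is linear, and for a constant $c_g$ depending only on $g$,
\begin{equation}\label{Abound}
\A1(s,t)=G(t-s),\qquad |\A y(s,t)|\le c_g\sup_{[s,t]}|y| .
\end{equation}

\subsection{Laws of large numbers and a priori bounds}

\begin{Lemma}[Law of large numbers]\label{lem-lln}
Let $(F_v)$ be i.i.d.\ finite, non-negative, non-decreasing processes on $[0,\infty)$, whose mean $\bar F$ is finite and continuous on $[0,\bar x]$. Almost surely, for every continuous $a\colon[0,\infty)\to[0,\bar x]$ and every bounded, piecewise continuous $w\ge0$,
\begin{equation}\label{lln}
\e^{-t}\sum_{v\le\e^t}w(t-\log v)F_v\big(a(t-\log v)\big)\longrightarrow\int_0^\infty\e^{-u}w(u)\bar F(a(u))du .
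\end{equation}
If $M(t)\to\lambda$ and $\lambda G_\infty<\bar x$, then \eqref{lln} with $a=\lambda G$ remains true when $a(t-\log v)$ is replaced by $A_v(t)$.
\end{Lemma}

\begin{proof}
By the strong law, \eqref{lln} holds when $w$ is the indicator of an interval and $a$ is a constant from a countable dense set containing $0$ and $\bar x$. In general, bound $a$ and $w$ from both sides by step functions on $[0,u]$, and bound the terms with $t-\log v>u$ by $\|w\|_\infty F_v(\bar x)$. Then refine the steps and let $u\to\infty$.

If $M(t)\to\lambda$, then by \eqref{Abound}, for every $\varepsilon>0$ and all but finitely many $v$, we have $|A_v(t)-\lambda G(t-\log v)|\le\varepsilon$ for all $t\geq\log v$. The remaining terms are bounded, because $A$ is bounded. Apply \eqref{lln} with $a=(\lambda G\pm\varepsilon)_+$ and let $\varepsilon\downarrow0$.
\end{proof}

We call a measure $\Lambda$ \emph{$C_0$-tame} when $\Lambda((s,t])\le C_0(t-s+\e^{-s/2})$ for all $0\le s\le t$.

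\begin{Lemma}[Tameness]\label{lem-tame}
For affine $f$ and $x_c>0$, the clock is $C_0$-tame for some almost surely finite $C_0$. Every $C_0$-tame measure satisfies $M\le4C_0$, $A\le4c_gC_0$ and
\begin{equation}\label{lip}
|A(s,t)-A(s',t)|\le C(s'-s+\e^{-s/2}),\qquad 0\le s\le s'\le t,
\end{equation}
where $C$ depends only on $g$ and $C_0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem-lln} with $F_v\equiv Y_v$,
\begin{equation}\label{Sn}
Z_{n,i}\ge bS_n,\qquad\text{where}\quad S_n:=\sum_{v<n}Y_vg(\log(n/v))\sim\E[Y]\,\hat g\,n .
\end{equation}
Let $n_0=1$ and $n_{j+1}=n_j+\lceil\sqrt{n_j}\,\rceil$. The interval $(\log n_j,\log n_{j+1}]$ has length of order $n_j^{-1/2}$. By \eqref{delta}, \eqref{Sn}, a Chernoff bound and Borel--Cantelli, its $\Lambda$-mass is almost surely $O(n_j^{-1/2})$. Any $(s,t]$ is covered by the intervals of this kind that it contains and at most two more. This proves tameness.

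For a tame measure, unit intervals have mass at most $2C_0$, which gives the bounds on $M$ and $A$. Finally, the left-hand side of \eqref{lip} is at most
$$\|g\|_\infty\Lambda((s,s'])+\int_s^{s'}\int_{(s',t]}|g'(r-\sigma)|\Lambda(dr)d\sigma,$$
and the inner integral is bounded because of \eqref{g}.
\end{proof}

\section{Existence of limiting distributions}\label{sec-ex}

\subsection{Proof of Theorem \ref{th-collapse}}
Suppose that $\Lambda((t,t+1])\ge\varepsilon$ for arbitrarily large $t$. For such $t$, every $v$ with $t-2<\log v\le t-1$ has $A_v(t+1)\ge\varepsilon':=\varepsilon\min_{[1,3]}g$. By \eqref{cons}, the sum of $X_v(\varepsilon')$ over these $v$ is at most $m\e^{t+1}$. But $\varphi(\varepsilon')=\infty$, so by truncation and the strong law this sum divided by $\e^t$ tends to infinity. Hence $\Lambda((t,t+1])\to0$ almost surely, and so $M(t)\to0$. Now apply Lemma \ref{lem-lln} with $F_v(x)=\I\{X_v(x)\ge1\}$. \qed

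\subsection{Proof of Theorem \ref{th-limit}}
The clock can be read off from the degrees. Let $H(k)=\sum_{j<k}1/(j+b)$.

\begin{Lemma}[The degrees determine the clock]\label{lem-H}
Almost surely, $\sum_kH(k)P_k(n)=\E[Y]\,\hat g\,M(\log n)+o(1)$.
\end{Lemma}

\begin{proof}
If the $i$th reference of paper $j$ goes to $v$, then it increases $\sum_wH(D_w)$ by $1/(D_v+b)$. Given the fitnesses and the past, this increment has mean $S_j/Z_{j,i}$, and so does $S_jE_{j,i}/Z_{j,i}$. Since $S_j/Z_{j,i}\le1/b$, both have bounded second moments. The strong law for martingales gives
$$\sum_{v\le n}H(D_v(n))=\sum_{j\le n}S_j\Delta_j+o(n).$$
The claim follows from \eqref{Sn} and the boundedness of $M$.
\end{proof}

Since $H(k)=o(k)$, the map $P\mapsto\sum_kH(k)P_k$ is uniformly continuous in total variation on the distributions with mean at most $m$. If $P_k(n)$ converges for every $k$, then $P(n)$ converges in total variation by tightness. Lemma \ref{lem-H} then shows that $M(t)\to\lambda$ for some $\lambda\ge0$.

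Conversely, suppose that $M(t)\to\lambda$. Lemma \ref{lem-lln} with $F_v(x)=\I\{X_v(x)\ge k\}$ gives $P_k(n)\to p_k(\lambda)$. Taking $w=\I_{[u_1,u_2)}$ gives the corresponding statement for papers of a given age.

It remains to identify $\lambda$. By Fatou's lemma $\mu(\lambda)\le m$, so $\lambda\le\lambda_c$, with strict inequality when $m<m_c$. If $\lambda<\lambda_c$, then \eqref{cons} and Lemma \ref{lem-lln} with $F_v=X_v$ give $\mu(\lambda)=m$, which forces $m<m_c$. In both cases $\lambda=\lambda^*$. \qed

\subsection{Proof of Theorem \ref{th-small}}
Let $\lambda^-\le\lambda^+$ be the lower and upper limits of $mn/Z_{n,i}$ as $n\to\infty$. By \eqref{Sn}, $\lambda^+\le\bar\lambda<\lambda_c$. The measure with mass $\sum_iE_{n,i}/(mn)$ at $\log n$ has $M(t)\to1$ by the strong law. Comparing the clock with this measure, and using \eqref{Abound}, we obtain
$$\lambda^-G(t-s)-o(1)\le A(s,t)\le\lambda^+G(t-s)+o(1)\qquad\text{as }s\to\infty,\text{ uniformly in }t\ge s.$$
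Apply \eqref{lln} with $w=g$ and $F_v(x)=Y_v(X_v(x)+b)$, whose mean is $\varphi'(x)$. By monotonicity, all limit points of $Z_{n,i}/n$ lie in $[\Psi(\lambda^-),\Psi(\lambda^+)]$. Hence
$$\lambda^+\Psi(\lambda^-)\le m\le\lambda^-\Psi(\lambda^+).$$
In particular $\lambda^->0$ and $\Psi(\lambda^-)/\lambda^-\le\Psi(\lambda^+)/\lambda^+$.

Since $\Psi''>0$, the function $\lambda\Psi'(\lambda)-\Psi(\lambda)$ is strictly increasing, and by hypothesis it is negative on $(0,\bar\lambda)$. So $\Psi(\lambda)/\lambda$ is strictly decreasing on $(0,\bar\lambda]$, and $\lambda^-=\lambda^+$. Therefore $M(t)$ converges, and the previous proof applies. \qed

\section{Affine weights and linear stability}\label{sec-stab}

In this section $m<m_c$. We write $\lambda=\lambda^*$ and fix $\bar x\in(\lambda G_\infty,x_c)$.

\subsection{Linearizing the conservation law}
Put
$$\rho(u)=\e^{-u}\varphi'(\lambda G(u)),\qquad q(s)=\int_0^\infty\rho(s+r)g(r)dr .$$
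Then $q(0)>0$, both $q(s)$ and $q'(s)$ are $O(\e^{-s})$, and $\chi$ is the Laplace transform of $q$. For bounded $y\colon\R\to\R$, define
$$\La y(t)=q(0)y(t)+\int_0^\infty(q+q')(s)\,y(t-s)ds.$$
The Laplace symbol of this convolution operator is $(1+z)\chi(z)$. Since $q'(s)=-g(0)\rho(s)-\int_0^\infty\rho(s+r)g'(r)dr$, Fubini's theorem gives
\begin{equation}\label{LA}
\La y(t)=\int_0^\infty\rho(u)\,\A y(t-u,t)\,du .
\end{equation}

We use the following theorems of Wiener and Paley--Wiener \cite[Section 2.4]{GLS}. Let $c\ne0$, and let $a\in L^1([0,\infty))$ have Laplace transform $\hat a$. If $c+\hat a$ has no zero on the imaginary axis, then $c\delta_0+a$ has a convolution inverse $c^{-1}\delta_0+r$ with $r\in L^1(\R)$. If $c+\hat a$ has no zero with $\Re z\ge0$, then $r$ vanishes on $(-\infty,0)$.

The pointers depend on all the inputs, so we need an estimate that is uniform in their positions. We call $a=(a_v)_{n<v\le2n}\in[0,\bar x]^n$ an \emph{$L$-profile} when $|a_v-a_w|\le L(|v-w|/n+n^{-1/2})$ for all $v,w$.

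\begin{Lemma}[Uniform increments]\label{lem-key}
For all $\eta,L>0$ there is an almost surely finite $C$ such that, for every power of two $n$ and all $L$-profiles $a,a'$,
\begin{equation}\label{key}
\Big|\sum_{n<v\le2n}\big[X_v(a'_v)-X_v(a_v)-\varphi(a'_v)+\varphi(a_v)\big]\Big|\le\eta n\|a'-a\|_\infty+C\sqrt n .
\end{equation}
\end{Lemma}

The proof is in Appendix \ref{app-a}. The point is that the additive error is $O(\sqrt n)$ even when $X_v(\bar x)$ has infinite variance.

\begin{Proposition}[Linearization]\label{prop-lin}
For every $\eta>0$ there is a non-random $\varepsilon>0$ such that, for every $C_0$, there is an almost surely finite $C=C(\omega,\eta,C_0)$ with the following property. Let $\Lambda,\Lambda'$ be any $C_0$-tame measures, let $y=M'-M$, and suppose that $|M-\lambda|\le\varepsilon$ and $|M'-\lambda|\le\varepsilon$ on $[T,t]$, where $T\geq0$. Then $A_v(t),A_v'(t)\le\bar x$ for $\e^T<v\le\e^t$, and
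$$\Big|\e^{-t}\sum_{\e^T<v\le\e^t}\big[X_v(A'_v(t))-X_v(A_v(t))\big]-\La y(t)\Big|\le\eta\sup_{[T,t]}|y|+C\big(\e^{-t/2}+\e^{T-t}\big).$$
\end{Proposition}

\begin{proof}
Write $\bar y=\sup_{[T,t]}|y|$. By \eqref{Abound}, for $T\le s\le t$, both $A(s,t)$ and $A'(s,t)$ are within $c_g\varepsilon$ of $\lambda G(t-s)$, and they differ by at most $c_g\bar y$. For small $\varepsilon$ they are therefore at most $\bar x$.

Set $A_v(t)=A'_v(t)=0$ for $v>\e^t$. By \eqref{lip}, the pointers form $L$-profiles on every dyadic block $(n,2n]$ with $\e^T\le n<\e^t$, where $L$ depends only on $g$ and $C_0$. Apply Lemma \ref{lem-key}, with $\eta/(4c_g)$ in place of $\eta$, and sum over these blocks. The remaining vertices satisfy $v\le2\e^T$, and $\sum_{v\le2\e^T}X_v(\bar x)\le C\e^T$. Thus we may replace $X_v$ by $\varphi$ in the sum, with an error of at most $\frac\eta2\e^t\bar y+C(\e^{t/2}+\e^T)$.

By \eqref{lip} again, the resulting sum is within $C\e^{t/2}$ of
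$$\int_T^t\e^s\big[\varphi(A'(s,t))-\varphi(A(s,t))\big]ds .$$
The bracket equals $\big(\varphi'(\lambda G(t-s))+O(\varepsilon)\big)\A y(s,t)$, with a non-random constant in the $O(\varepsilon)$. For small $\varepsilon$, this error term contributes at most $\frac\eta2\e^t\bar y$. Finally, $|y|\le4C_0$, so extending the integral to $s<T$ costs at most $C\e^T$. The claim follows from \eqref{LA}.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}: the unstable case}
Let $\chi(z_0)=0$ with $\Re z_0>0$. We find a non-random $\varepsilon>0$ such that
\begin{equation}\label{escape}
\pr\Big(\limsup_{t\to\infty}|M(t)-\lambda|<\varepsilon\Big)=0 .
\end{equation}
This suffices. Indeed, $\E[H(V_x)]=x$, so $\sum_kH(k)p_k(\lambda)=\E[Y]\hat g\lambda$. Lemma \ref{lem-H} and the uniform continuity noted after it turn \eqref{escape} into the stated lower bound. Theorem \ref{th-limit} then excludes every limit.

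\paragraph{Step 1: Constants.} The analytic function $\chi$ has countably many zeros, so we can choose $x\in(0,\Re z_0)$ such that there is none on the line $\Re z=x$. For $t_0\in\R$, let $\|y\|=\sup_t\e^{-x(t-t_0)}|y(t)|$. Wiener's theorem, applied to the kernel $\e^{-xs}(q+q')(s)$, gives $c_1$, independent of $t_0$, such that
\begin{equation}\label{wiener}
\|y\|\le c_1\|\La y\|\qquad\text{whenever }\|y\|<\infty .
\end{equation}
Choose $\theta\in(0,1/3)$ with $3\theta|\operatorname{Im}z_0|\le\pi/3$, and put
$$c_2=\frac{\e^{-2(1+\Re z_0)}}{2|1+z_0|},\qquad c_3=\frac1{\Re z_0-x},\qquad \eta=\min\Big\{\frac1{2c_1},\frac{c_2}{4c_1c_3}\Big\}.$$
Take $\varepsilon$ from Proposition \ref{prop-lin}, decreased if necessary so that $c_g\varepsilon$ is smaller than both $\lambda G(1+2\theta)-\lambda G(1+\theta)$ and $\lambda G(1-\theta)-\lambda G(1-2\theta)$.

Suppose that \eqref{escape} fails. Then there are non-random $T,C_0,C_1$ and a set $\Omega_0$ of input sequences, of positive probability, on which the following hold:
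\begin{itemize}
\item the clock is $C_0$-tame and $|M-\lambda|\le\varepsilon$ on $[T,\infty)$;
\item the constant of Proposition \ref{prop-lin} and the sum $\sum_{v\le\e^T}X_v(4c_gC_0)$ are at most $C_1$.
\end{itemize}

\paragraph{Step 2: A perturbation that $\Omega_0$ cannot detect.} Let $B_0$ be the set of inputs $\omega_v$ for which $X_v$ has no jump in $[0,\bar x]$. Let $B_1$ be the set for which it has exactly one jump in $[0,\bar x]$, located at a point $\xi_v\in[\lambda G(1-\theta),\lambda G(1+\theta)]$. Both sets have positive probability.

Fix $R>0$ and let $N$ be large. Mark each $v\in(N,\e^\theta N]$ independently with probability $R/\sqrt N$, and let $Q$ be the set of marked $v$ with $\omega_v\in B_1$. For $v\in Q$, replace $\omega_v$ by an independent input conditioned to lie in $B_0$. Call the resulting sequence $\omega'$.

For $v\in(N,\e^\theta N]$, the law of $\omega'_v$ has density
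$$1+\frac R{\sqrt N}\Big(\frac{\pr(B_1)}{\pr(B_0)}\I_{B_0}-\I_{B_1}\Big)$$
with respect to that of $\omega_v$, and this density has second moment $1+O(R^2/N)$. Hence the density of $\omega'$ is bounded in $L^2$, uniformly in $N$.

Choose sets $\Omega_N$ that depend only on the first $N$ inputs, with $\pr(\Omega_0\triangle\Omega_N)\to0$. Since $\omega$ and $\omega'$ share these inputs, Cauchy--Schwarz gives
$$\pr(\omega\in\Omega_0,\ \omega'\notin\Omega_0)\le\pr(\omega\in\Omega_0\setminus\Omega_N)+\pr(\omega'\in\Omega_N\setminus\Omega_0)\longrightarrow0 .$$
Further, $|Q|/\sqrt N\to2c_4R$ in probability, where $c_4=(\e^\theta-1)\pr(B_1)/2$. So for large $N\geq\e^T$ there is a realization with
\begin{equation}\label{pair}
\omega\in\Omega_0,\qquad\omega'\in\Omega_0,\qquad|Q|\ge c_4R\sqrt N .
\end{equation}
We fix one. The rest of the argument is deterministic, and $C$ denotes constants that do not depend on $R$ or $N$.

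\paragraph{Step 3: The perturbation excites the unstable mode.} Primes refer to the network built from $\omega'$. Let $t_0=\log N$. The function $y=M'-M$ is bounded and vanishes on $(-\infty,t_0]$.

For $v\in Q$ we have $A_v'(t)\le\bar x$ for all $t$. Hence $X'_v(A'_v(t))=0$ and $X_v(A'_v(t))=\I\{t\ge\sigma_v\}$, where $\sigma_v$ is the first time at which $A'_v\ge\xi_v$. By \eqref{Abound} and the choice of $\varepsilon$, we have $|\sigma_v-\log v-1|\le2\theta$, so that
\begin{equation}\label{sigma}
|\sigma_v-t_0-1|\le3\theta .
\end{equation}
Subtracting the conservation laws \eqref{cons} of the two networks gives
$$\sum_{v\le\e^t}\big[X_v(A'_v(t))-X_v(A_v(t))\big]=\sum_{v\in Q}\I\{t\ge\sigma_v\}.$$
The vertices $v\le\e^T$ contribute at most $C_1$ in absolute value. By Proposition \ref{prop-lin},
\begin{equation}\label{forced}
\La y=\phi+\zeta,\qquad \phi(t)=\e^{-t}\sum_{v\in Q}\I\{t\ge\sigma_v\},\qquad\|\zeta\|\le\eta\|y\|+CN^{-1/2},
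\end{equation}
and all three functions vanish before $t_0$. Since $\|\phi\|\le|Q|/N$, \eqref{wiener} and the choice of $\eta$ give
\begin{equation}\label{ybound}
\|y\|\le2c_1|Q|/N+CN^{-1/2}.
\end{equation}

Now integrate \eqref{forced} against $\e^{-z_0(t-t_0)}$. The left-hand side gives zero, because $\chi(z_0)=0$. By \eqref{sigma} and the choice of $\theta$, the numbers $\e^{-(1+z_0)(\sigma_v-t_0)}$ have arguments within $\pi/3$ of a common direction. Therefore
$$\Big|\int\e^{-z_0(t-t_0)}\phi(t)dt\Big|=\frac1{N|1+z_0|}\Big|\sum_{v\in Q}\e^{-(1+z_0)(\sigma_v-t_0)}\Big|\ge c_2\frac{|Q|}N .$$
The integral of $\zeta$ is at most $c_3\|\zeta\|$ in modulus. Using \eqref{forced} and \eqref{ybound}, we conclude that
$$c_2\frac{|Q|}N\le2c_1c_3\eta\frac{|Q|}N+CN^{-1/2}\le\frac{c_2}2\frac{|Q|}N+CN^{-1/2}.$$
Thus $|Q|\le C\sqrt N$. For large $R$ this contradicts \eqref{pair}, which proves \eqref{escape}. \qed

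\subsection{Proof of Theorem \ref{th-main}: the stable case}
By the Paley--Wiener theorem, $\La$ has an inverse whose kernel is a finite measure on $[0,\infty)$. Let $c_1$ be its total variation, put $\eta=1/(2c_1)$, and take $\varepsilon$ from Proposition \ref{prop-lin}. We first steer the network close to stationarity, and then show that it stays there.

\paragraph{Step 1: A modified start.} Fix $\lambda'\in(0,\lambda)$ and $N$, and let $t_0=\log N$. For $n\le N$, let stage $n$ last exactly $\lambda'/n$, regardless of the number of jumps. Put $D_v=X_v(A_v(t_0))$ for $2\le v\le N$, and let $\mathcal H_N$ be the event that
\begin{equation}\label{hall}
\sum_{v=i}^ND_v\le m(N-i)\qquad\text{for all }2\le i\le N .
\end{equation}
On $\mathcal H_N$, put $D_1=m(N-1)-\sum_{v\ge2}D_v$. Then $(D_v)_{v\le N}$ is the degree sequence of a possible citation network. Indeed, for $v=N,N-1,\dots,2$ in turn, \eqref{hall} allows us to give $v$ a total of $D_v$ unused references of later papers. All remaining references go to paper $1$.

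From stage $N+1$ on, run the true dynamics. Use the same $X_v$ for $v\ge2$, and a new birth process started from $D_1$ for paper $1$. Given the fitnesses, every possible network on $N$ papers has positive probability, and the degree sequence is a Markov chain. So it suffices to show, for one choice of $\lambda'$ and $N$, that $M(t)\to\lambda$ with positive probability in this modified process.

We claim that $\pr(\mathcal H_N)\ge7/8-o(1)$. Let $\vartheta\in(0,1/2)$. For $v>(1-\vartheta)N$, we have $A_v(t_0)\le2\lambda\|g\|_\infty\vartheta$, and $D_N=0$. By the maximal inequality for averages of i.i.d.\ non-negative variables, the probability that \eqref{hall} fails for some $i>(1-\vartheta)N$ is at most $\varphi(2\lambda\|g\|_\infty\vartheta)/m$. This is at most $1/8$ for small $\vartheta$. Next, by Lemma \ref{lem-lln} and monotonicity, uniformly in $i\ge2$,
$$\frac1N\sum_{v=i}^ND_v=\int_0^{\log(N/i)}\e^{-u}\varphi(\lambda'G(u))du+o(1)\le\Big(1-\frac iN\Big)\mu(\lambda')+o(1).$$
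The inequality holds because $\varphi(\lambda'G(u))$ increases in $u$. Since $\mu(\lambda')<m$, this gives \eqref{hall} for $i\le(1-\vartheta)N$ and large $N$, and proves the claim. It also shows that $D_1=(m-\mu(\lambda')+o(1))N$.

\paragraph{Step 2: The equation for the clock.} The proof of Lemma \ref{lem-tame} gives a non-random $C_0$ such that, for every $N$, the modified clock fails to be $C_0$-tame with probability at most $1/8$. When it is tame, the pointer of paper $1$ moves by $o(1)$ in total after time $t_0$, by \eqref{g}. By Markov's inequality, with probability $1-o(1)$ paper $1$ then never has more than $2(m-\mu(\lambda'))N$ citations.

We compare with the measure $\Lambda^*$ that has mass $\lambda/n$ at $\log n$ for $n\ge2$, which we may assume to be $C_0$-tame too. Let $y=M-M^*$, and fix $T$ such that $|M^*-\lambda|\le\varepsilon/4$ on $[T,\infty)$. For $t\le t_0$ we have $|y(t)|\le\lambda-\lambda'$, and hence $|\La y(t)|\le c_5(\lambda-\lambda')$. Here $c_5$ depends only on the model.

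For $t\ge t_0$, the modified process satisfies \eqref{cons}, with the term $v=1$ read as the degree of paper $1$. Also $\e^{-t}\sum_{v\le\e^t}X_v(A^*_v(t))\to m$ almost surely, by Lemma \ref{lem-lln}. We insert these two facts in Proposition \ref{prop-lin}, and use that $m-\mu(\lambda')=O(\lambda-\lambda')$. After enlarging $c_5$, we find for all large $N$ an event of probability at least $1/2$ on which the following holds. For $t\ge t_0$, as long as $|y|\le3\varepsilon/4$ on $[T,t]$,
\begin{equation}\label{boot}
|\La y(t)|\le\eta\sup_{[T,t]}|y|+c_5(\lambda-\lambda')\e^{t_0-t}+r(t),
\end{equation}
where $r(t)\to0$ is a non-random function that does not depend on $N$.

\paragraph{Step 3: Bootstrap.} Choose $\lambda'$ with $\lambda-\lambda'<\varepsilon/2$ and $c_1c_5(\lambda-\lambda')\le\varepsilon/16$. Then choose $N$ so large that, after $t_0$, we have $c_1r\le\varepsilon/16$ and the jumps of $y$ are at most $\varepsilon/4$. The latter is possible by tameness.

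Let $\tau=\inf\{t:|y(t)|>\varepsilon/2\}$, and suppose that $\tau<\infty$. Then \eqref{boot} holds on $[t_0,\tau]$, and
$$\sup_{[0,\tau]}|y|\le c_1\sup_{[0,\tau]}|\La y|\le\frac12\sup_{[0,\tau]}|y|+\frac\varepsilon8 .$$
This contradicts $|y(\tau)|\ge\varepsilon/2$. Hence $\tau=\infty$.

We can now apply Proposition \ref{prop-lin} with arbitrarily large $T$. As in \eqref{boot}, this gives $\limsup|\La y|\le\eta\limsup|y|$. Since the inverse kernel is a finite measure, also $\limsup|y|\le c_1\limsup|\La y|$. As $c_1\eta=1/2$, we obtain $y(t)\to0$, so that $M(t)\to\lambda$. \qed

\appendix

\section{Uniform increments: proof of Lemma \ref{lem-key}}\label{app-a}

By \eqref{kendall}, given $(W_v,Y_v)_{v\geq1}$, the jumps of the $X_v$ form independent Poisson processes with intensities $R_v(x)=W_vY_v\e^{xY_v}$. These are increasing in $x$ and have mean $\varphi'(x)$. Let $\eta\in(0,1)$. Since $\E[R_v(\bar x)]<\infty$, the strong law, monotonicity and uniform integrability give a power of two $\ell$ such that
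\begin{equation}\label{ell}
\E\Big[\sup_{x\le\bar x}\Big|\sum_{v=1}^\ell\big(R_v(x)-\varphi'(x)\big)\Big|\Big]\le\eta\ell .
\end{equation}
It suffices to consider large $n$, as finitely many $n$ can be absorbed in $C$.

\paragraph{Step functions.} Let $d$ be the power of two in $[\sqrt n,2\sqrt n)$, and split $(n,2n]$ into blocks of length $d$. Put $L'=5L+2\bar x$. Let $\mathcal S_n$ be the set of vectors that are constant on blocks, take values in $\{\bar xj/d:0\le j\le d\}$, and change by at most $L'/\sqrt n$ between neighboring blocks. There are at most $\sqrt n$ blocks, and a bounded number of choices for each change. So $|\mathcal S_n|\le\e^{c\sqrt n}$ for a constant $c$.

For $a,a'\in\mathcal S_n$, write $\sum_v[X_v(a'_v)-X_v(a_v)]=N_+-N_-$, separating the positive and negative terms. Conditionally, $N_\pm$ are Poisson variables, with means $I_\pm$ say. A Poisson variable $N$ with mean $I$ satisfies $\E[\e^{\pm\eta(N-I)}]\le\e^{\eta^2I}$, and hence
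$$\pr\big(|N-I|>\eta I+s/\eta\big)\le2\e^{-s}.$$
Take $s=(2c+1)\sqrt n$. By a union bound and Borel--Cantelli, almost surely, for all large $n$ and all pairs in $\mathcal S_n$,
$$|N_\pm-I_\pm|\le\eta I_\pm+(2c+1)\sqrt n/\eta .$$
By the strong law, for large $n$,
$$I_++I_-\le\|a'-a\|_\infty\sum_{n<v\le 2n}R_v(\bar x)\le2\varphi'(\bar x)\,n\|a'-a\|_\infty .$$
Further, $a$ and $a'$ are constant on consecutive groups of $\ell$ vertices. The strong law for the i.i.d.\ suprema in \eqref{ell} therefore gives, for large $n$,
$$\Big|I_+-I_--\sum_v[\varphi(a'_v)-\varphi(a_v)]\Big|=\Big|\sum_v\int_{a_v}^{a'_v}\big(R_v(x)-\varphi'(x)\big)dx\Big|\le2\eta n\|a'-a\|_\infty .$$
After rescaling $\eta$, this proves \eqref{key} for $a,a'\in\mathcal S_n$.

\paragraph{General profiles.} Let $a$ be an $L$-profile. Rounding its minimum and maximum on each block outwards gives $a^\pm\in\mathcal S_n$ with $a^-\le a\le a^+\le a^-+L'/\sqrt n$. By monotonicity and the case of step functions,
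$$0\le\sum_v[X_v(a_v)-X_v(a_v^-)]\le\sum_v[X_v(a^+_v)-X_v(a_v^-)]\le C\sqrt n .$$
The same bound holds with $\varphi$ in place of $X_v$. Replacing $a$ and $a'$ by their lower approximations thus changes both sides of \eqref{key} by $O(\sqrt n)$. \qed

\section{Examples of aging functions: proof of Theorem \ref{th-examples}}\label{app-b}

Multiplying $Y$ or $g$ by a constant does not change the network, so we may normalize them as convenient. Throughout, $m/b\to\infty$ along an arbitrary sequence.

\begin{Lemma}[A corner forces a zero]\label{lem-YL}
Let $F_n$ be Laplace transforms of positive functions, finite on $(0,\infty)$. Let $L_n>0$ and $\ell_n(c)=L_n^{-1}\log F_n(c)$. Suppose that, for some $a\in\R$,
\begin{enumerate}
\item[(a)] $\limsup_n\ell_n(c)<\infty$ for every $c>0$;
\item[(b)] $\ell_n(c)\to a$ for every sufficiently large $c$;
\item[(c)] $\liminf_n\ell_n(c)>a$ for some $c>0$.
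\end{enumerate}
Then $F_n$ has a zero with $\Re z>0$ for all large $n$.
\end{Lemma}

\begin{proof}
Otherwise, along a subsequence, $\ell_n$ extends analytically to $\Re z>0$, with $\Re\ell_n(z)\le\ell_n(\Re z)$. By (a) and (b), these functions form a normal family. Every limit equals $a$ on a half-line, and hence everywhere. This contradicts (c).
\end{proof}

For regular $g$, put $J=-\log g$. The two monotonicity assumptions give, as $u\to\infty$,
\begin{equation}\label{reg}
uh(u)\le J(u)+O(1),\qquad J(u)\le uh(u)\log u+O(1),\qquad J(u)/\log u\to\kappa .
\end{equation}

\subsection{Bounded fitness}
Let $Y$ have essential supremum $1$. Then $m_c=\infty$, $\lambda=\lambda^*\to\infty$, and $\gamma(x):=\varphi''(x)/\varphi'(x)$ is at most $1$ and tends to $1$ as $x\to\infty$. Let $u_*\to\infty$ solve $\lambda g(u_*)=1$, and put $L=J(u_*)$ and $p=u_*h(u_*)>1$. Let $\bar\rho=\rho/\|\rho\|_1$. Since $\e^u\rho(u)$ is non-decreasing, $\bar\rho\le1$. Also,
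$$(\log\rho)'(u)=\lambda g(u)\gamma(\lambda G(u))-1 .$$

We first show that $\bar\rho$ concentrates near $u_*$. Fix $\varepsilon\in(0,1/2)$. On $[1,(1-\varepsilon/2)u_*]$ we have $\lambda g\ge\e^{\varepsilon p/2}$, so $(\log\rho)'\ge\varepsilon p/4$ for large $\lambda$. On $[0,1]$ we have $\rho\le\e\rho(1)$. By \eqref{reg},
\begin{equation}\label{left}
\int_0^{(1-\varepsilon)u_*}\bar\rho(u)du\le\e\,u_*\e^{-\varepsilon^2pu_*/8}\le\e^{-2L}.
\end{equation}
For $u\ge(1+\varepsilon)u_*$ we have $\lambda g(u)\le(u/u_*)^{-p}\le1/(1+\varepsilon)$, so $\bar\rho$ decays at rate at least $\varepsilon/(1+\varepsilon)$ there. Hence the interval $\mathcal I=[(1-\varepsilon)u_*,(1+2\varepsilon)u_*]$ has $\bar\rho$-mass tending to one. On $\mathcal I$, we have $|J(u)-L|\le2\varepsilon p\le3\varepsilon L$.

We apply Lemma \ref{lem-YL} to $F(c)=\chi(x)/\|\rho\|_1$, where $x=cL/u_*$. By \eqref{chi},
$$F(c)=\int_0^\infty\bar\rho(u)I(u)du,\qquad I(u)=\int_0^ug(r)\e^{-x(u-r)}dr .$$
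Since $I\le G_\infty$, condition (a) holds.

For $c\ge10$ and $u\ge u_*/2$, we have $h(u/2)\le h(u_*/4)\le4p/u_*\le x/2$. Splitting the integral at $u/2$ gives
$$\frac{g(u)}{2x}\le I(u)\le\frac{2g(u)}x+G_\infty\e^{-2L}.$$
By \eqref{reg}, $\log(1/x)/L\to1/\kappa$. Together with \eqref{left}, and since $\varepsilon$ is arbitrary, this gives (b) with $a=1/\kappa-1<0$.

Finally, $I(u)\ge G(1)\e^{-xu}$ on $\mathcal I$, so $\liminf\ell(c)\ge-c$. This gives (c) for $c<1-1/\kappa$. \qed

\subsection{Exponential fitness and exponential aging}
Let $\E[Y]=1$, so that $\varphi(x)=bx/(1-x)$. Then $\lambda_c=\beta$ and $m_c=b\int_0^\infty\e^{-u}(\e^{\beta u}-1)du=\infty$, and $\lambda^*\to\beta$. Define $T\to\infty$ by $\e^{-\beta T}=\beta/\lambda^*-1$. Then $\rho(u)$ is proportional to $\e^{-u}(\e^{-\beta T}+\e^{-\beta u})^{-2}$.

Let $S$ have density proportional to $\rho(u)\e^{-\beta u}$. For $z\ne\beta$, \eqref{chi} is a constant multiple of
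$$\frac{1-\E[\e^{(\beta-z)S}]}{z-\beta}.$$
The density of $S-T$ is proportional to $\e^{-(1+\beta)s}(1+\e^{-\beta s})^{-2}$ on $s\ge-T$. As $\beta>1$, it has exponential tails on both sides, uniformly in $T$. Hence $\E[\e^{wS/T}]\to\e^w$ locally uniformly in $w\in\mathbb C$. By Hurwitz's theorem, there are $w_T\to2\pi i$ with $\E[\e^{w_TS/T}]=1$. Then $z=\beta-w_T/T$ is a zero of $\chi$, and it tends to $\beta>0$. \qed

\subsection{Exponential fitness and lognormal aging}
We use only that $g$ is regular with $\kappa=\infty$, and that $h$ is regularly varying with negative index. Let $\E[Y]=G_\infty=1$, $\bar G=1-G$ and $\varepsilon=b/m$. We normalize the aging function as $\alpha^{-1}g(u/\alpha)$.

\paragraph{Slow growth.} Fix $m/b$ and let $\alpha\downarrow0$. Then $\mu(\lambda)\to\varphi(\lambda)$ for $\lambda<1=\lambda_c$. So $m<m_c$ for small $\alpha$, and $\lambda^*\to1/(1+\varepsilon)$. Changing variables in \eqref{chi} and using dominated convergence, we see that $\alpha^{-1}\chi(z/\alpha)$ converges, locally uniformly on $\Re z>0$, to a positive multiple of
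$$\chi_0(z)=\int_0^\infty\e^{-zs}q_0(s)ds,\qquad q_0(s)=\varepsilon\int_0^\infty\frac{g(r)\,dr}{(\varepsilon+\bar G(s+r))^2}.$$
By Hurwitz's theorem, it suffices to show that $\chi_0$ has a zero with $\Re z>0$ when $\varepsilon$ is small.

\paragraph{Zeros of $\chi_0$.} The function $q_0$ is non-decreasing, with $q_0(0)=1/(1+\varepsilon)$. For large $R$ and $r\ge R$, we have $g(r+s)\ge g(r)\e^{-h(R)s}$, and hence $\bar G(R+s)\ge\bar G(R)\e^{-h(R)s}$. Splitting the integral at $r=R$ gives
\begin{equation}\label{q0}
q_0(s)\le\big(1+\varepsilon\bar G(R)^{-2}\big)\e^{2h(R)s}.
\end{equation}
Define $s_0\to\infty$ by $\bar G(s_0)^2=\varepsilon$, and put $h_0=h(s_0)$ and $L=s_0h_0\to\infty$. We apply Lemma \ref{lem-YL} to $F(c)=h_0\chi_0(ch_0)$.

For $c>0$, regular variation gives $\sigma\ge1$ with $h(\sigma s_0)\le ch_0/4$ for large $s_0$. Then \eqref{q0} with $R=\sigma s_0$ gives $F(c)\le2(1+\e^{2\sigma L})/c$, which is (a).

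For $c\ge3$, \eqref{q0} with $R=s_0$ gives $1/(2c)\le F(c)\le2/(c-2)$. This is (b) with $a=0$.

Finally, $g(\sigma u)\le\sigma^{-L}g(u)$ for $u\ge s_0$ and $\sigma\ge1$. Therefore $\bar G(2s_0)\le2^{1-L}\bar G(s_0)$ and, by \eqref{reg}, $\bar G(s_0)\le s_0g(s_0)\le2^{-L}$ for large $s_0$. It follows that
$$q_0(2s_0)\ge\frac{\varepsilon}{(\varepsilon+\bar G(2s_0))^2}\ge\frac{4^L}9,\qquad\text{so that}\qquad F(c)\ge\frac{4^L\e^{-2cL}}{9c}.$$
This gives (c) for $c<\log2$, and completes the proof of Theorem \ref{th-examples}. \qed

\end{document}
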